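\documentclass[12pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[boxsize=0.45cm]{ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\usepackage{hyperref}
\hypersetup{colorlinks}

\title{Schur-Minimal Skew Shapes}
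\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara and van Willigenburg conjectured that the ribbons with a given multiset of row lengths have a unique minimal element in the Schur-positivity order, in which the rows shrink alternately from the two ends toward the middle. We prove this conjecture. We also extend it to skew shapes with prescribed row lengths and prescribed overlaps between adjacent rows, provided that no overlap is larger than a row length.

We then determine all skew shapes with the same number of rows that lie above one of these minimal shapes. They are characterized by two dominance conditions. The proofs compare a skew shape with its mirror image and apply Speyer's inequality for Littlewood--Richardson coefficients. As an application, we find the smallest symmetric snake polytope with given gaps.
\end{abstract}

\maketitle
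\tableofcontents

\section{Introduction}

The skew Schur function $s_D$ of a skew shape $D$ is a nonnegative combination of Schur functions. We write $s_D \geq_s s_E$ when the same is true of $s_D - s_E$. This relation is the \textbf{Schur-positivity order}. It compares the $S_N$-modules attached to $D$ and $E$, as well as the classes of the corresponding Richardson varieties. McNamara gave necessary conditions for two shapes to be comparable \cite{McN08}, and sufficient conditions are known for several special families \cite{KWvW08,LPP07,McvW09,TvW18}.

Much of this work concerns \textbf{ribbons}, the connected skew shapes with no $2\times 2$ square. A ribbon is determined by its sequence $\alpha$ of row lengths, and its skew Schur function is denoted by $r_\alpha$. Permuting the rows usually changes $r_\alpha$, and it is natural to ask which order of the rows makes it smallest. For a partition $\rho = (\rho_1 \geq \cdots \geq \rho_\ell)$, put
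\[ v(\rho) = (\rho_1,\rho_3,\rho_5,\ldots,\rho_6,\rho_4,\rho_2). \]

\begin{conjecture}[McNamara--van Willigenburg {\cite[Conjecture 5.2]{McvW12}}]\label{conj: minimal}
Among the functions $r_\alpha$, where $\alpha$ is a rearrangement of $\rho$, there is a unique minimal element in the Schur-positivity order, namely $r_{v(\rho)}$.
\end{conjecture}

Tom and van Willigenburg studied the case where the parts of $\rho$ differ by at most one, and proved that $r_{v(\rho)}$ is then a minimal element \cite{TvW18}. We know of no earlier proof of the conjecture for general $\rho$.

In this paper we prove Conjecture \ref{conj: minimal} as a special case of a theorem about general skew shapes. Our method resembles an idea from the work of Chen, Sanchez, Veliz, and Ying on lattice path delta matroids \cite{CSVY23}. They describe lattice paths by partial sums, and they study an arbitrary path through the two symmetric paths obtained by reflecting its upper and lower halves. A skew shape also has two halves, its outer and inner boundaries. We show that its skew Schur function grows when these halves are moved toward each other while their midpoint stays fixed.

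To state this, suppose that $D$ has rows of lengths $\alpha_1,\ldots,\alpha_\ell$ from top to bottom, and that rows $i$ and $i+1$ have $o_i$ columns in common. We call the $o_i$ the \textbf{overlaps} of $D$. The \textbf{code} of $D$ is the vector
\[ w = (\alpha_1,-o_1,\alpha_2,-o_2,\ldots,-o_{\ell-1},\alpha_\ell) \in \ZZ^{2\ell-1}, \]
and we write $s_w = s_D$. Section \ref{sec: codes} sets up this notation, and Section \ref{sec: reflection} proves the following inequality.

\begin{maintheorem}\label{main: reflection}
Let $w$ and $w'$ be codes of skew shapes with $\ell$ rows, and let $1 \leq p \leq \ell$. Suppose that $w_t = w'_t$ for $t = p$ and for $t \geq 2p$, and that
\[ w'_t + w'_{2p-t} = w_t + w_{2p-t} \quad \text{and} \quad |w'_t - w'_{2p-t}| \leq w_t - w_{2p-t} \]
for $1 \leq t < p$. Then $s_{w'} \geq_s s_w$.
\end{maintheorem}

The one deep input is the inequality for Littlewood--Richardson coefficients that was conjectured by Lam, Postnikov, and Pylyavskyy (see \cite{LPP07,DP07}) and proved in a recent preprint of Speyer \cite{Spe26}. We recall it as Theorem \ref{thm: Speyer}.

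In Section \ref{sec: minimal}, we use Theorem \ref{main: reflection} to sort the code of a shape. Let $\rows(D)$ and $\ov(D)$ be the row lengths and the overlaps of $D$, each listed in weakly decreasing order. Take a partition $\rho$ with $\ell$ parts and a sequence $\tau = (\tau_1 \geq \cdots \geq \tau_{\ell-1} \geq 0)$ of integers. We say that $(\rho,\tau)$ is \textbf{compatible} if $\tau_1 \leq \rho_\ell$. In this case the \textbf{valley shape} $V(\rho,\tau)$ is the skew shape whose row lengths and overlaps, from top to bottom, are
\[ (\rho_1,\rho_3,\ldots,\rho_4,\rho_2) \quad \text{and} \quad (\tau_{\ell-1},\tau_{\ell-3},\ldots,\tau_{\ell-4},\tau_{\ell-2}). \]
Its shortest rows and its largest overlaps are in the middle.

\begin{maintheorem}\label{main: minimum}
Let $(\rho,\tau)$ be compatible. Every skew shape $D$ with $\rows(D) = \rho$ and $\ov(D) = \tau$ satisfies $s_D \geq_s s_{V(\rho,\tau)}$.
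\end{maintheorem}

Conjecture \ref{conj: minimal} is the case $\tau = (1,\ldots,1)$. Our next result shows that, for a fixed number of rows, McNamara's necessary conditions become sufficient when the smaller shape is a valley shape. We write $a \preceq b$ if $a_1 + \cdots + a_i \leq b_1 + \cdots + b_i$ for all $i$, and we write $\supp(D)$ for the set of partitions $\nu$ such that $s_\nu$ occurs in $s_D$.

\begin{maintheorem}\label{main: filter}
Let $(\rho,\tau)$ be compatible and let $V = V(\rho,\tau)$. For a skew shape $D$ with the same numbers of boxes and rows as $V$, the following are equivalent:
\begin{enumerate}
\item $s_D \geq_s s_V$;
\item $\supp(D) \supseteq \supp(V)$;
\item $\rows(D) \preceq \rho$ and $\ov(D) \preceq \tau$.
\end{enumerate}
\end{maintheorem}

When $\tau = 0$, this is the classical comparison of products of complete homogeneous symmetric functions by dominance. We show by examples that neither compatibility nor the condition on the number of rows can be dropped.

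In Section \ref{sec: ribbons}, we return to ribbons. There we can describe every connected shape above the minimal ribbon, together with the cases of equality.

\begin{corollary}\label{cor: ribbons}
Let $\rho$ be a partition of $N$ with $\ell$ parts, and let $D$ be a connected skew shape with $N$ boxes. Then $s_D \geq_s r_{v(\rho)}$ if and only if $D$ is a ribbon with $\ell$ rows and $\rows(D) \preceq \rho$. Equality holds only for the ribbon $v(\rho)$ and its reversal.
\end{corollary}

This gives sharp lower bounds for the number of tableaux or permutations with a given descent set, and for the volumes of the symmetric snake polytopes of \cite{CSVY23}.

The sorting procedure that we use is a discrete form of the two-point rearrangement from analysis \cite{BT76}. Similar arrangement problems for continuants were solved by Motzkin and Straus \cite{MS56} and by Ramharter \cite{Ram83}.

\section{Skew Shapes and Their Codes}\label{sec: codes}

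Let $[n] = \{1,\ldots,n\}$. We write $e_1,e_2,\ldots$ for the standard basis vectors and $\one$ for the vector $(1,\ldots,1)$. Our reference for symmetric functions is \cite[Chapter 7]{EC2}, and diagrams are drawn in the English convention.

\subsection{The Schur-Positivity Order}

For partitions $\mu \subseteq \lambda$, we have
\[ s_{\lambda/\mu} = \sum_\nu c^\lambda_{\mu\nu}\, s_\nu. \]
The Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$ counts the \textbf{LR fillings} of $\lambda/\mu$ with content $\nu$. These are the semistandard fillings that give a lattice word when the rows are read from right to left, starting at the top.

A skew Schur function is unchanged if we delete empty rows or columns, or if we rotate the shape by a half turn \cite[Exercise 7.56(a)]{EC2}. When we speak of the rows and overlaps of a shape, its empty rows and columns are understood to be deleted. Shapes with one row are trivial for our purposes, so we assume that $\ell \geq 2$.

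In the relation $a \preceq b$, the sequences are weakly decreasing and are padded with zeros if necessary. They need not have the same sum. The following is part of McNamara's necessary conditions.

\begin{theorem}[{\cite[Corollary 3.10]{McN08}}]\label{thm: McNamara}
If $D$ and $E$ are skew shapes with $\supp(D) \supseteq \supp(E)$, then $\rows(D) \preceq \rows(E)$ and $\ov(D) \preceq \ov(E)$.
\end{theorem}

\subsection{Codes}

If $D = \lambda/\mu$ has $\ell$ rows, then $\alpha_i = \lambda_i - \mu_i$ and $o_i = \lambda_{i+1} - \mu_i$. Hence the two boundaries of $D$ are read off from the partial sums of its code $w$. More precisely, choose an integer $K \geq w_1 + \cdots + w_{2\ell-1}$ and put
\begin{equation}\label{eq: partial sums}
z_t = K - (w_1 + \cdots + w_t), \qquad \lambda_i = z_{2i-2}, \qquad \mu_i = z_{2i-1}.
\end{equation}
Then $\lambda/\mu$ is a translate of $D$, and $0 \leq z_t \leq K$ for $0 \leq t \leq 2\ell-1$.

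We have $\lambda_i - \lambda_{i+1} = \alpha_i - o_i$ and $\mu_i - \mu_{i+1} = \alpha_{i+1} - o_i$. So an integer vector $(\alpha_1,-o_1,\ldots,\alpha_\ell)$ is a code if and only if
\begin{equation}\label{eq: code}
\alpha_i \geq 1 \quad \text{and} \quad 0 \leq o_i \leq \min(\alpha_i,\alpha_{i+1}) \quad \text{for all } i.
\end{equation}
The shape is connected when all overlaps are positive, and it is a ribbon when all overlaps equal $1$. Rotating the shape reverses its code.

Increasing an overlap lowers the skew Schur function. The argument is standard, and appears for instance in \cite[Section 3]{McvW12}.

\begin{lemma}\label{lem: sliding}
If $w$ and $w - e_{2i}$ are both codes, then $s_w \geq_s s_{w - e_{2i}}$.
\end{lemma}

\begin{proof}
Let $T$ be an LR filling of the shape with code $w - e_{2i}$. Slide the top $i$ rows one step to the right. The new shape has code $w$, and the reading word has not changed. If an entry $T(i,c)$ now lies above $T(i+1,c+1)$, then the box $(i+1,c)$ belongs to the original shape and
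\[ T(i,c) < T(i+1,c) \leq T(i+1,c+1). \]
So the columns remain strict, and we have a content-preserving injection between the two sets of LR fillings.
\end{proof}

\subsection{Valley Shapes}

For a position $t \in [2\ell-1]$, let
\[ \delta(t) = |2t - 2\ell - 1|. \]
Two different positions of the same parity have different values of $\delta$, and we call the one with the larger value the \textbf{outer} one. If $t < t'$ have the same parity, then
\begin{equation}\label{eq: outer}
t \text{ is the outer position} \iff t + t' \leq 2\ell.
\end{equation}
From outermost to innermost, the odd positions are $1, 2\ell-1, 3, 2\ell-3, \ldots$ and the even positions are $2, 2\ell-2, 4, 2\ell-4, \ldots$.

\begin{definition}
An \textbf{arrangement} of $(\rho,\tau)$ is a vector in $\ZZ^{2\ell-1}$ whose odd entries are $\rho_1,\ldots,\rho_\ell$ in some order and whose even entries are $-\tau_1,\ldots,-\tau_{\ell-1}$ in some order. It is a \textbf{valley} if $w_t \geq w_{t'}$ whenever $t$ and $t'$ have the same parity and $\delta(t) > \delta(t')$.
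\end{definition}

Each pair $(\rho,\tau)$ has exactly one valley arrangement. It has $\rho_i$ in the $i$th outermost odd position and $-\tau_i$ in the $i$th innermost even position.

If $(\rho,\tau)$ is compatible, then every arrangement satisfies \eqref{eq: code}, and the valley arrangement is the code of $V(\rho,\tau)$. Conversely, the valley arrangement places $\rho_\ell$ and $-\tau_1$ in the adjacent positions $\ell$ and $\ell+1$, in some order. Thus compatibility is exactly the condition for the valley shape to exist.

\begin{example}\label{ex: three shapes}
Let $\rho = (3,2,2)$ and $\tau = (2,1)$. Up to rotation there are three shapes with these rows and overlaps:
\[ \ydiagram{1+3,2,2} \qquad\qquad \ydiagram{1+3,1+2,2} \qquad\qquad \ydiagram{2+2,1+3,2} \]
The first is $V(\rho,\tau)$, with code $(3,-1,2,-2,2)$. By the Pieri rules, their skew Schur functions are
\[ s_{421} + s_{322}, \qquad s_{421} + s_{331} + s_{322}, \qquad s_{43} + s_{421} + s_{331} + s_{322}. \]
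\end{example}

\section{Reflection Inequalities}\label{sec: reflection}

\subsection{The Two Halves of a Skew Shape}

For a weakly decreasing vector $x \in \ZZ^n$, let $W_x$ be the irreducible rational representation of $\operatorname{GL}_n(\CC)$ with highest weight $x$. Let $m^\nu_{x,y}$ be the multiplicity of $W_\nu$ in $W_x \otimes W_y$. If $x$, $y$, and $\nu$ are partitions in $\ZZ^n$, with zero parts allowed, then $m^\nu_{x,y} = c^\nu_{xy}$. Tensoring with a power of the determinant shows that
\begin{equation}\label{eq: twist}
m^\nu_{x,y} = m^{\nu + 2k\one}_{x + k\one,\, y + k\one} \quad \text{for all } k \in \ZZ.
\end{equation}

\begin{theorem}[Speyer {\cite[Main Theorem]{Spe26}}]\label{thm: Speyer}
Let $x,y,x',y',\nu$ be partitions in $\ZZ^n$. Suppose that $x + y = x' + y'$ and that
\[ \min(x_i - x_j,\, y_i - y_j) \leq x'_i - x'_j \leq \max(x_i - x_j,\, y_i - y_j) \]
for all $i < j$. Then $c^\nu_{x'y'} \geq c^\nu_{xy}$.
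\end{theorem}

This is an inequality between products of two Schur polynomials. To compare single skew Schur functions, we split a skew shape in two. For partitions $\mu \subseteq \lambda$ in $\ZZ^n$, the \textbf{halves} of $\lambda/\mu$ are the weakly decreasing vectors
\[ x = \lambda \quad \text{and} \quad y = (-\mu_n,\ldots,-\mu_1). \]
Here we allow $\lambda/\mu$ to have empty rows and columns. The next lemma is a standard consequence of duality.

\begin{lemma}\label{lem: halves}
If $x$ and $y$ are the halves of $\lambda/\mu$, then $s_{\lambda/\mu} = \sum_\nu m^\nu_{x,y}\, s_\nu$, where $\nu$ runs over the partitions in $\ZZ^n$.
\end{lemma}

\begin{proof}
If $c^\lambda_{\mu\nu} \neq 0$, then $\nu \subseteq \lambda$, so $\nu$ has at most $n$ parts. Since $W_y$ is the dual of $W_\mu$, every partition $\nu \in \ZZ^n$ satisfies
\[ c^\lambda_{\mu\nu} = \dim \Hom(W_\mu \otimes W_\nu, W_\lambda) = \dim \Hom(W_\nu, W_\lambda \otimes W_y) = m^\nu_{x,y}, \]
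where the homomorphisms are $\operatorname{GL}_n(\CC)$-equivariant.
\end{proof}

\begin{proposition}\label{prop: central}
Let $\mu \subseteq \lambda$ and $\mu' \subseteq \lambda'$ be partitions in $\ZZ^n$. Write $i^* = n+1-i$, and put $X_i = \lambda_i + \mu_{i^*}$ and $X'_i = \lambda'_i + \mu'_{i^*}$. Suppose that
\[ \lambda'_i - \mu'_{i^*} = \lambda_i - \mu_{i^*} \quad \text{and} \quad |X'_i - X'_j| \leq |X_i - X_j| \]
for all $i,j \in [n]$. Then $s_{\lambda'/\mu'} \geq_s s_{\lambda/\mu}$.
\end{proposition}

\begin{proof}
Let $x,y$ and $x',y'$ be the halves of the two shapes. The first hypothesis says that $x + y = x' + y'$. Call this vector $\sigma$. We also have $X = x - y$ and $X' = x' - y'$. The numbers $x_i - x_j$ and $y_i - y_j$ are therefore
\[ \tfrac12(\sigma_i - \sigma_j) \pm \tfrac12(X_i - X_j), \]
while
\[ x'_i - x'_j = \tfrac12(\sigma_i - \sigma_j) + \tfrac12(X'_i - X'_j). \]
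By the second hypothesis, $x'_i - x'_j$ lies between $x_i - x_j$ and $y_i - y_j$.

These conditions persist if we add $k\one$ to each of $x,y,x',y'$, and for large $k$ all four vectors become partitions. Theorem \ref{thm: Speyer} and \eqref{eq: twist} give $m^\nu_{x',y'} \geq m^\nu_{x,y}$ for every partition $\nu \in \ZZ^n$. Now apply Lemma \ref{lem: halves}.
\end{proof}

\subsection{Moving the Center}

Proposition \ref{prop: central} pairs the top row with the bottom row. To pair the rows around another center, we add empty rows far to the right of the shape.

\begin{proof}[Proof of Theorem \ref{main: reflection}]
Use the same large $K$ in \eqref{eq: partial sums} for both codes. This gives sequences $z$ and $z'$ and shapes $\lambda/\mu$ and $\lambda'/\mu'$.

For $0 \leq u \leq p-1$, the interval of positions from $u+1$ to $2p-1-u$ is symmetric about $p$. By hypothesis, $w$ and $w'$ have the same sum over it. Hence
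\begin{equation}\label{eq: symmetric part}
z_u - z_{2p-1-u} = z'_u - z'_{2p-1-u}.
\end{equation}
Since $z_0 = z'_0$, the case $u = 0$ gives $z_{2p-1} = z'_{2p-1}$, and then $z_t = z'_t$ for all $t \geq 2p-1$. In particular, rows $p+1,\ldots,\ell$ of the two shapes coincide.

For $0 \leq u \leq p-1$, put $Y_u = z_u + z_{2p-1-u}$ and define $Y'_u$ in the same way. We have $Y_0 = Y'_0$ and, for $u \geq 1$,
\[ Y_{u-1} - Y_u = w_u - w_{2p-u}, \qquad Y'_{u-1} - Y'_u = w'_u - w'_{2p-u}. \]
The hypothesis thus says that $|Y'_{u-1} - Y'_u| \leq Y_{u-1} - Y_u$. Summing these inequalities over intervals, we obtain
\begin{equation}\label{eq: antisymmetric part}
|Y'_u - Y'_{\tilde u}| \leq |Y_u - Y_{\tilde u}| \quad \text{and} \quad Y_u \leq Y'_u
\end{equation}
for all $0 \leq u,\tilde u \leq p-1$. Note also that $Y'_u \leq 2K$.

Now add $\ell - p$ empty rows at the top of both shapes. We number them $p-\ell+1,\ldots,0$, and for these $i$ we set
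\[ \lambda_i = \mu_i = \lambda'_i = \mu'_i = 2K. \]
The skew Schur functions do not change. The rows are now numbered from $p-\ell+1$ to $\ell$, so the involution in Proposition \ref{prop: central} becomes $i^* = p+1-i$. We check the hypotheses of that proposition.

If $i \in [p]$, then $\lambda_i = z_{2i-2}$ and $\mu_{i^*} = z_{2p+1-2i}$. The two indices add up to $2p-1$. Let $u$ be the smaller one. Then $X_i = Y_u$ and $X'_i = Y'_u$, and \eqref{eq: symmetric part} gives $\lambda_i - \mu_{i^*} = \lambda'_i - \mu'_{i^*}$.

If $i \notin [p]$, then one of the rows $i$ and $i^*$ is new and the other is among $p+1,\ldots,\ell$. So $\lambda_i = \lambda'_i$ and $\mu_{i^*} = \mu'_{i^*}$, and $X_i = X'_i \geq 2K$.

It remains to check that $|X'_i - X'_j| \leq |X_i - X_j|$. If $i,j \in [p]$, this is the first inequality in \eqref{eq: antisymmetric part}. If $i,j \notin [p]$, the two sides are equal. If $i \in [p]$ and $j \notin [p]$, then the second inequality in \eqref{eq: antisymmetric part} gives
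\[ X_i \leq X'_i \leq 2K \leq X'_j = X_j, \]
which implies the claim. Proposition \ref{prop: central} now shows that $s_{w'} \geq_s s_w$.
\end{proof}

We will use the theorem with centers on both sides of the middle. For $p \in [2\ell-1]$, a \textbf{$p$-pair} is a pair $(t,t')$ of different positions in $[2\ell-1]$ such that $t + t' = 2p$ and $t$ is the outer one. For fixed $p$, the $p$-pairs are disjoint.

\begin{corollary}\label{cor: any center}
Let $w,w' \in \ZZ^{2\ell-1}$ be codes and let $p \in [2\ell-1]$. Suppose that $w$ and $w'$ agree at every position that is not in a $p$-pair, and that every $p$-pair $(t,t')$ satisfies
\[ w'_t + w'_{t'} = w_t + w_{t'} \quad \text{and} \quad |w'_t - w'_{t'}| \leq w_t - w_{t'}. \]
Then $s_{w'} \geq_s s_w$.
\end{corollary}

\begin{proof}
If $p \leq \ell$, then by \eqref{eq: outer} the $p$-pairs are $(t,2p-t)$ for $1 \leq t < p$, and the statement is Theorem \ref{main: reflection}. If $p > \ell$, then the outer position of each $p$-pair is the larger one. Reverse both codes and apply Theorem \ref{main: reflection} with center $2\ell - p$.
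\end{proof}

\begin{example}
Taking $\ell = p = 4$ compares the ribbons $(4,2,1,3)$ and $(4,1,2,3)$. Taking $\ell = 4$ and $p = 3$ compares the codes
\[ w = (2,-1,2,-2,2,-1,2) \quad \text{and} \quad w' = (2,-2,2,-1,2,-1,2). \]
Expanding the Jacobi--Trudi determinants gives $r_{4123} - r_{4213} = s_{442}$ and $s_{w'} - s_w = s_{431}$.
\end{example}

\subsection{Relation to Symmetric Lattice Paths}

We now explain how the construction above relates to \cite{CSVY23}. This is not needed for the proofs.

Suppose that $\lambda/\mu$ lies in a box with $n$ rows and $k$ columns. Its halves give two partitions in this box, $\lambda$ and $y + k\one$. View the boundary of each as a lattice path from $(n,k)$ to $(n+k,n+k)$. Keep the first path, and reflect the second across the line through $(0,n+k)$ and $(n+k,0)$. Together they form one lattice path from $(0,0)$ to $(n+k,n+k)$. It is a symmetric lattice path exactly when $\lambda/\mu$ is fixed by the half turn of the box.

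In \cite[Section 3.2]{CSVY23}, an arbitrary path is compared with the two symmetric paths generated by its upper and lower halves, and it is sent to their midpoint in a delta matroid polytope. For our path, these two symmetric paths correspond to $x$ and $y$. In Proposition \ref{prop: central}, the vector $x + y$ plays the role of the midpoint, and the differences between the entries of $x - y$ measure the failure of symmetry.

\section{Minimal Shapes}\label{sec: minimal}

\subsection{Sorting a Code}

\begin{proof}[Proof of Theorem \ref{main: minimum}]
Let $w$ be the code of $D$. It is an arrangement of $(\rho,\tau)$. If it is not the valley arrangement, then there are positions $t$ and $t'$ of the same parity with $\delta(t) > \delta(t')$ and $w_t < w_{t'}$. Put $p = (t+t')/2$.

Let $\widehat w$ be obtained from $w$ by sorting the two entries of every $p$-pair, so that the larger entry is in the outer position. The two positions of a $p$-pair have the same parity, so $\widehat w$ is again an arrangement of $(\rho,\tau)$. By compatibility, it is a code. Every $p$-pair $(u,u')$ satisfies
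\[ w_u + w_{u'} = \widehat w_u + \widehat w_{u'} \quad \text{and} \quad |w_u - w_{u'}| = \widehat w_u - \widehat w_{u'}. \]
Hence $s_w \geq_s s_{\widehat w}$ by Corollary \ref{cor: any center}.

Each exchange moves a larger entry to a position with a larger value of $\delta$, and at least one exchange takes place. Therefore
\[ \sum_u \delta(u)\, \widehat w_u > \sum_u \delta(u)\, w_u. \]
There are finitely many arrangements, so repeating this step leads to the valley arrangement. The skew Schur function weakly decreases at each step, and so $s_D \geq_s s_{V(\rho,\tau)}$.
\end{proof}

\subsection{Changing the Rows and Overlaps}

To compare different valley shapes, we move through the order $\preceq$ one unit at a time.

\begin{lemma}\label{lem: steps}
Let $a \neq b$ be weakly decreasing sequences of $k$ nonnegative integers with $a \preceq b$. There is a weakly decreasing sequence $a^+ \preceq b$ of nonnegative integers such that $a^+ = a + e_i$ or $a^+ = a + e_i - e_j$ with $i < j$. If $a$ and $b$ have the same sum, then $a^+$ has the second form.
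\end{lemma}

\begin{proof}
Let $i$ be the first index with $a_i \neq b_i$, so that $a_i < b_i$. If $i > 1$, then $a_{i-1} = b_{i-1} \geq a_i + 1$. Thus $a + e_i$ is weakly decreasing. If the partial sums of $a$ are smaller than those of $b$ at every index from $i$ to $k$, take $a^+ = a + e_i$.

Otherwise, let $j > i$ be the first index at which the partial sums agree. Then $a_j > b_j \geq 0$. If $j < k$, we also have $b_j \geq b_{j+1} \geq a_{j+1}$. So $a^+ = a + e_i - e_j$ is weakly decreasing and nonnegative, and $a^+ \preceq b$ by the choice of $j$.
\end{proof}

\begin{proposition}\label{prop: monotone}
Let $(\rho,\tau)$ be compatible. Let $\rho' \in \ZZ^\ell$ and $\tau' \in \ZZ^{\ell-1}$ be weakly decreasing and nonnegative. Suppose that $\rho'$ has the same sum as $\rho$, that $\rho' \preceq \rho$, and that $\tau' \preceq \tau$. Then $(\rho',\tau')$ is compatible and
\[ s_{V(\rho',\tau')} \geq_s s_{V(\rho,\tau)}. \]
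\end{proposition}

\begin{proof}
Since $\rho'$ and $\rho$ have the same sum, $\rho' \preceq \rho$ implies $\rho'_\ell \geq \rho_\ell \geq 1$. Also $\tau'_1 \leq \tau_1 \leq \rho_\ell$. This proves compatibility.

For the inequality, we use downward induction on the total of all partial sums of $\rho'$ and $\tau'$. There is nothing to prove if $(\rho',\tau') = (\rho,\tau)$. Otherwise, apply Lemma \ref{lem: steps} to one of the two sequences. This gives a pair $(\rho^+,\tau^+)$ that satisfies the same hypotheses and has a larger total.

Let $w$ be the code of $V(\rho',\tau')$, and let $w^+$ be obtained by making the same change to the corresponding entries of $w$. Then $w^+$ is an arrangement of the compatible pair $(\rho^+,\tau^+)$, so it is a code. We claim that $s_w \geq_s s_{w^+}$.

\vskip 1ex
\noindent\textbf{Case 1:} $\tau^+ = \tau' + e_i$.

Here one overlap has increased by one, and the claim is Lemma \ref{lem: sliding}.

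\vskip 1ex
\noindent\textbf{Case 2:} $\rho^+ = \rho' + e_i - e_j$ or $\tau^+ = \tau' + e_i - e_j$, with $i < j$.

In $w$, the entry $\rho'_i$ is farther out than $\rho'_j$, and the entry $-\tau'_j$ is farther out than $-\tau'_i$. So in both situations $w^+ = w + e_t - e_{t'}$, where $(t,t')$ is a $p$-pair for $p = (t+t')/2$. Since $w$ is a valley, every $p$-pair $(u,u')$ has $w_u - w_{u'} \geq 0$. Passing to $w^+$ preserves all the sums $w_u + w_{u'}$. It increases one of the differences $w_u - w_{u'}$ by $2$ and preserves the others. The claim follows from Corollary \ref{cor: any center}.

\vskip 1ex
By the claim, Theorem \ref{main: minimum}, and the inductive hypothesis,
\[ s_{V(\rho',\tau')} \geq_s s_{w^+} \geq_s s_{V(\rho^+,\tau^+)} \geq_s s_{V(\rho,\tau)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: filter}]
Condition (1) implies (2) by definition, and (2) implies (3) by Theorem \ref{thm: McNamara}. Assume (3), and put $\rho' = \rows(D)$ and $\tau' = \ov(D)$. By Proposition \ref{prop: monotone}, the pair $(\rho',\tau')$ is compatible. That proposition and Theorem \ref{main: minimum} give
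\[ s_D \geq_s s_{V(\rho',\tau')} \geq_s s_{V(\rho,\tau)}. \qedhere \]
\end{proof}

\subsection{The Hypotheses}

Without compatibility, a least element need not exist.

\begin{example}
Let $\rho = (2,2,1,1)$ and $\tau = (2,1,0)$. In a shape with these rows and overlaps, the two long rows form a $2 \times 2$ square. The overlap $1$ either joins the two short rows or attaches one of them to the square. So the only skew Schur functions that occur are
\[ s_{22}\, s_{11} = s_{33} + s_{321} + s_{2211} \quad \text{and} \quad s_{221}\, s_1 = s_{321} + s_{222} + s_{2211}, \]
and they are incomparable.
\end{example}

Theorem \ref{main: filter} also fails if $D$ is allowed to have more rows than $V$.

\begin{example}
Let $\rho = (2,2,2)$ and $\tau = (1,1)$, so that $s_V = r_{222}$. Let $D$ be the disjoint union of the ribbon $(2,2)$ and a column of two boxes. Then $\rows(D) = (2,2,1,1) \preceq \rho$ and $\ov(D) = (1,1,0) \preceq \tau$. However, $s_{222}$ occurs in $r_{222}$, and by the Pieri rule it does not occur in $s_D = (s_{31} + s_{22})\, s_{11}$.
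\end{example}

\section{Ribbons and Snake Paths}\label{sec: ribbons}

\subsection{The Minimal Ribbon}

The pair $(\rho,\one)$ is compatible for every partition $\rho$, and $V(\rho,\one)$ is the ribbon $v(\rho)$. By Theorem \ref{main: minimum}, we have $r_\alpha \geq_s r_{v(\rho)}$ for every rearrangement $\alpha$ of $\rho$. This proves Conjecture \ref{conj: minimal}.

For the cases of equality, we use the classification of equal ribbon Schur functions. Let $\gamma^*$ denote the reversal of a composition $\gamma$. Let $\gamma^{\odot a}$ be obtained by writing $a$ copies of $\gamma$ in a row and merging the last part of each copy with the first part of the next by addition. The composition $\beta \circ \gamma$ is the concatenation of $\gamma^{\odot \beta_1}, \gamma^{\odot \beta_2}, \ldots$. The operation $\circ$ is associative, it has identity $(1)$, and $(\beta \circ \gamma)^* = \beta^* \circ \gamma^*$.

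\begin{theorem}[Billera--Thomas--van Willigenburg {\cite[Theorem 4.1]{BTvW06}}]\label{thm: BTvW}
We have $r_\alpha = r_\beta$ if and only if there are factorizations $\alpha = \alpha^1 \circ \cdots \circ \alpha^k$ and $\beta = \beta^1 \circ \cdots \circ \beta^k$ such that each $\beta^i$ is $\alpha^i$ or $(\alpha^i)^*$.
\end{theorem}

\begin{lemma}\label{lem: rigid}
If $r_\beta = r_{v(\rho)}$, then $\beta = v(\rho)$ or $\beta = v(\rho)^*$.
\end{lemma}

\begin{proof}
Write $v = v(\rho)$. This sequence weakly decreases and then weakly increases, so there are no indices $i < j < k$ with $v_j > \max(v_i,v_k)$.

We first show that if $v = \eta \circ \gamma$ with $\eta \neq (1)$, then $\gamma$ is a palindrome. We may assume that $\gamma$ has $q \geq 2$ parts. If some part of $\eta$ is at least $2$, then $v$ begins with $\gamma_1$, ends with $\gamma_q$, and has a part $\gamma_q + \gamma_1$ in between. This is impossible. So all parts of $\eta$ are $1$, and $v$ contains two consecutive copies of $\gamma$. Suppose that $\gamma_a < \gamma_b$ for some $a$ and $b$. Then a copy of $\gamma_b$ lies between the two copies of $\gamma_a$, which is again impossible. Hence all parts of $\gamma$ are equal.

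Now take factorizations $v = \alpha^1 \circ \cdots \circ \alpha^k$ and $\beta = \beta^1 \circ \cdots \circ \beta^k$ as in Theorem \ref{thm: BTvW}, and discard the factors equal to $(1)$. Put $\gamma^j = \alpha^j \circ \cdots \circ \alpha^k$ and $\gamma^{k+1} = (1)$. We have shown that $\gamma^j$ is a palindrome for $j \geq 2$. Therefore, for $1 \leq j \leq k$,
\[ \beta^j \circ \gamma^{j+1} \in \{ \gamma^j, (\gamma^j)^* \}. \]
By downward induction, $\beta^j \circ \cdots \circ \beta^k = \gamma^j$ for all $j \geq 2$. The case $j = 1$ of the display then gives $\beta \in \{v, v^*\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: ribbons}]
If $D$ is a ribbon with $\ell$ rows and $\rows(D) \preceq \rho$, then $s_D \geq_s r_{v(\rho)}$ by Theorem \ref{main: filter}.

Conversely, suppose that $s_D \geq_s r_{v(\rho)}$. By Theorem \ref{thm: McNamara}, we have $\rows(D) \preceq \rho$, and the overlaps of $D$ add up to at most $\ell - 1$. Since $D$ has $N$ boxes, the first condition forces it to have at least $\ell$ rows. Since $D$ is connected, all of its overlaps are positive. So $D$ has exactly $\ell$ rows and all of its overlaps equal $1$. The statement about equality is Lemma \ref{lem: rigid}.
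\end{proof}

\subsection{Descent Sets and Volumes}

For a composition $\alpha$ of $n$ with $\ell$ parts, let
\[ S(\alpha) = \{\alpha_1,\ \alpha_1 + \alpha_2,\ \ldots,\ \alpha_1 + \cdots + \alpha_{\ell-1}\} \subseteq [n-1]. \]
The linked symmetric snake paths of \cite{CSVY23} are indexed by the subsets $S \subseteq [n-1]$. The feasible polytope of the corresponding delta matroid is
\[ P_S = \{ x \in [0,1]^n \mid |S_{\geq i}| \leq x_i + \cdots + x_n \leq |S_{\geq i}| + 1 \text{ for all } i \in [n] \}, \]
where $S_{\geq i}$ is the set of elements of $S$ that are at least $i$.

\begin{corollary}\label{cor: descents}
Let $\rho$ be a partition of $n$ with $\ell$ parts. Let $\alpha$ be a composition of $n$ with $\ell$ parts whose decreasing rearrangement is $\preceq \rho$. Put $S = S(\alpha)$ and $S_0 = S(v(\rho))$.
\begin{enumerate}
\item For each partition $\nu$ of $n$, at least as many standard Young tableaux of shape $\nu$ have descent set $S$ as have descent set $S_0$.
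\item In each conjugacy class of the symmetric group on $[n]$, at least as many permutations have descent set $S$ as have descent set $S_0$.
\item We have $\vol(P_S) \geq \vol(P_{S_0})$, with equality if and only if $\alpha$ is $v(\rho)$ or its reversal.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{cor: ribbons}, we can write $r_\alpha - r_{v(\rho)} = \sum_\nu a_\nu s_\nu$ with all $a_\nu \geq 0$.

The coefficient of $s_\nu$ in $r_\alpha$ is the number of standard Young tableaux of shape $\nu$ with descent set $S(\alpha)$ \cite{Ges84}. This proves (1). For each conjugacy class there is a Schur-positive function $L$ such that $\langle L, r_\alpha \rangle$ counts the permutations in the class with descent set $S(\alpha)$ \cite{GR93}. This proves (2).

By \cite[Section 5.2]{CSVY23}, the number $n! \vol(P_S)$ counts the permutations of $[n]$ with ascent set $S$. Replacing each value $i$ by $n+1-i$ shows that it also counts those with descent set $S$. By the Robinson--Schensted correspondence and the formula used for (1),
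\[ n!\,\bigl(\vol(P_S) - \vol(P_{S_0})\bigr) = \sum_\nu a_\nu f^\nu, \]
where $f^\nu > 0$ is the number of standard Young tableaux of shape $\nu$. The sum vanishes exactly when $r_\alpha = r_{v(\rho)}$, and Lemma \ref{lem: rigid} completes the proof.
\end{proof}

\subsection{Relation to Earlier Results on Ribbons}

King, Welsh, and van Willigenburg compared ribbons whose rows are in decreasing order. For partitions $\rho'$ and $\rho$ of the same size, they proved that $r_{\rho'} \geq_s r_\rho$ if and only if the two partitions have the same length and $\rho' \preceq \rho$ \cite{KWvW08}. Corollary \ref{cor: ribbons} has the same criterion, but the smaller ribbon is in valley order and the rows of the larger one may be in any order.

Suppose that $\rho$ has $b$ parts equal to $a+1$ and $c$ parts equal to $a$. Then
\[ v(\rho) = \bigl((a+1)^{\lceil b/2 \rceil},\ a^c,\ (a+1)^{\lfloor b/2 \rfloor}\bigr), \]
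where the exponents denote repeated parts. Tom and van Willigenburg proved that no rearrangement of $\rho$ lies strictly below this ribbon \cite{TvW18}. By Corollary \ref{cor: ribbons}, every rearrangement other than this ribbon and its reversal lies strictly above it.

\begin{remark}
The valley order of the rows is given by one permutation that does not depend on the values of the parts. No such rule can produce a greatest element. Indeed, Tom and van Willigenburg show that $(a,a,a+1,a,a)$ and $(a,a+1,a,a+1,a)$ are the greatest among their respective rearrangements \cite{TvW18}. The first has a longest row in the middle, and the second does not.
\end{remark}

\end{document}
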